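\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}[1]{\mathbb F_{#1}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\slv}{\mathfrak{sl}(V)}

\begin{document}
\title[A short proof of Halasi's diameter bound]{A short proof of the
  diameter bound for $SL(n,p)$ with generating sets containing a
  transvection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Babai's conjecture predicts that the connected Cayley graphs of a
  non-Abelian finite simple group have diameter polylogarithmic in the
  order of the group. Halasi obtained the bound $O((\log p)^c n^{14})$
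  for generating sets of $SL(n,p)$ that contain a transvection. We
  give a short proof of this theorem, which also lowers $n^{14}$ to
  $n^4$. Like the original proof, it applies Helfgott's theorem on
  $SL(2,p)$ once; the rest is elementary linear algebra. Over an
  arbitrary field $K$, the same argument gives the bound $O(n^4)$ for
  generating sets of $SL(n,K)$ that contain a transvection group.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a generating set of a group $G$. In the Cayley graph
$\Cay(G,X)$ each $g\in G$ is joined to the elements $gx^{\pm1}$ with
$x\in X$. Its diameter therefore measures how long the words in
$X\cup X^{-1}$ have to be in order to cover $G$. The central problem
on this quantity is due to Babai \cite[Conjecture 1.7]{BS}.

\begin{conj}\label{conj:Babai}
  There is an absolute constant $c$ such that
  $\diam(\Cay(G,X))\leq(\log|G|)^c$ for all non-Abelian finite simple
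  groups $G$ and all generating sets $X$ of $G$.
\end{conj}

Helfgott \cite{Helfgott} settled the case of $PSL(2,p)$. All groups of
Lie type of bounded rank were then covered by Breuillard, Green and
Tao \cite{BGT} and by Pyber and Szab\'o \cite{PS}. For alternating
groups and for classical groups of large rank only weaker estimates
are available, see \cite{HS} and \cite{HMPQ}.

Pyber proposed a three-step approach to the classical groups, which is
described in \cite{Halasi}. Its last step is to prove the conjecture
when $X$ already contains an element $t\neq1$ for which the rank of
$t-1$ is minimal. In the special linear group these elements are the
transvections.

Throughout, $V$ is a vector space of dimension $n>2$ over a field $K$,
and $G=SL(V)$. An element $t=1+\nu$ of $G$ is a \emph{transvection} if
$\nu$ has rank one and $\nu^2=0$. The \emph{transvection group} of $t$
is $t^K=\{1+\lambda\nu\,|\,\lambda\in K\}$. Halasi
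\cite[Theorems 1.3 and 1.5]{Halasi} proved the next two theorems with
$n^{14}$ and $n^{12}$, respectively, in place of $n^4$. Our aim is to
give a short common proof of them.

\begin{thm}\label{thm:main_p}
  Suppose that $K=\FF p$ for a prime $p$. If a generating set $X$ of
  $G=SL(V)$ contains a transvection, then
  $\diam(\Cay(G,X))=O((\log p)^c n^4)$, where $c$ and the implied
  constant are absolute.
\end{thm}

\begin{rem}
  As in \cite{Halasi}, the factor $O((\log p)^c)$ only stands for the
  diameter of $SL(2,p)$ with respect to two non-commuting
  transvections, so $c$ is the constant of \cite{Helfgott}.
\end{rem}

\begin{thm}\label{thm:main_K}
  Let $K$ be any field. If a generating set $X$ of $G=SL(V)$ contains
  a transvection group, then $\diam(\Cay(G,X))=O(n^4)$, where the
  implied constant is absolute.
\end{thm}

The proof in \cite{Halasi} uses McLaughlin's classification
\cite{McLaughlin} of irreducible groups generated by transvection
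groups. It then builds all transvections in several stages, by
analysing cycles and paths in a directed graph on the set of
transvections. Garonzi, Halasi and Somlai \cite{GHS} developed this
method into a bound $(n\log q)^{O(1)}$ for linear, symplectic and
unitary groups over $\FF q$ with $q\neq 9,81$ odd. Eberhard
\cite{Eberhard} obtained such a bound for all finite classical groups
generated by transvections, combining the same graph with a
classification theorem of Kantor.

Our proof needs neither the graph nor a classification, and it treats
all fields alike. Short conjugates of $\nu=t-1$ span the space of trace
zero matrices, and one of them gives a short copy $L$ of $SL(2,K)$ in
the upper left corner. Conjugation by $L$ can clear the first row of
any rank one matrix without changing its lower right
$(n-2)\times(n-2)$ block. After this adjustment, two rounds of
commutators produce generators for the group of all transvections
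fixing a given hyperplane pointwise. Gaussian elimination finishes the
proof.

Several ingredients are taken from \cite{Halasi}: the application of
Helfgott's theorem to a pair of transvections, the standard commutator
identity, the final use of Gaussian elimination, and the spanning
property just mentioned. The last of these occurs in the proof of
\cite[Lemma 4.2]{Halasi}, where it serves only to show that a subgroup
is irreducible. The trace $\Tr(\nu\rho)$ in Section~\ref{sec:SL2} is
the weight of a $2$-cycle in the sense of \cite{GHS,Eberhard}. The new
step is Lemma~\ref{lem:hyperplane}, which exploits the spanning
property directly. We assume no result of \cite{Halasi,GHS,Eberhard}.

The two theorems are proved in
Sections~\ref{sec:basic}--\ref{sec:proof}. As a by-product,
Section~\ref{sec:q} extends Theorem~\ref{thm:main_p} to fields of odd
order $q\neq9$.

\section{Notation and basic lemmas}\label{sec:basic}
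From now on $X$ is a generating set of $G$ containing a transvection
$t=1+\nu$. We may assume that $1\in X=X^{-1}$. Let $X^k$ be the set of
products of $k$ elements of $X$, and for $Y\subseteq G$ let
$\ell_X(Y)$ be the least $k$ with $Y\subseteq X^k$ (or $\infty$ if
there is none). Thus $\diam(\Cay(G,X))=\ell_X(G)$.

For $v\in V$ and $\phi\in V^*$ we write $v\otimes\phi$ for the map
$x\mapsto\phi(x)v$, whose trace is $\phi(v)$. The transvections are the
maps $1+v\otimes\phi$ with $v,\phi\neq0$ and $\phi(v)=0$. Since $n>2$,
they form a single conjugacy class of $G$. Given a basis
$e_1,\ldots,e_n$ of $V$ with dual basis $e_1^*,\ldots,e_n^*$, the
matrix units are $E_{ij}=e_i\otimes e_j^*$. With the notation
$g\phi=\phi\circ g^{-1}$ we have
\begin{equation}\label{eq:conj}
  g(1+v\otimes\phi)g^{-1}=1+gv\otimes g\phi\qquad(g\in G).
\end{equation}
For $0\neq\phi\in V^*$ let
\[
  U_\phi=\{1+u\otimes\phi\,|\,u\in\ker\phi\}.
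\]
The map $u\mapsto1+u\otimes\phi$ is an isomorphism from the additive
group of $\ker\phi$ onto $U_\phi$, and $gU_\phi g^{-1}=U_{g\phi}$.

\begin{lem}\label{lem:chain}
  Let $G$ act linearly on a vector space $M$ of dimension at most $d$,
  and let $m\in M$. Then $X^dm$ spans the same subspace as $Gm$.
\end{lem}
\begin{proof}
  The subspaces $M_k=\langle X^km\rangle$, $k\geq0$, form an ascending
  chain, so $M_k=M_{k+1}$ for some $k\leq d$. This $M_k$ is invariant
  under $X$, hence under $G$, and it contains $m$.
\end{proof}

Let $\slv$ be the space of endomorphisms of $V$ of trace zero, and put
\[
  N=\{g\nu g^{-1}\,|\,g\in X^{n^2}\}.
\]
For every $\mu\in N$, both $1+\mu$ and its inverse $1-\mu$ lie in
$X^{2n^2+1}$.

\begin{lem}\label{lem:span}
  The set $N$ spans $\slv$.
\end{lem}
\begin{proof}
  Let $G$ act on $\slv$ by conjugation. For all $i\neq j$, the orbit
  of $\nu$ contains $E_{ij}$ and
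  $(e_i+e_j)\otimes(e_i^*-e_j^*)=E_{ii}-E_{jj}-E_{ij}+E_{ji}$. These
  matrices span $\slv$, so Lemma~\ref{lem:chain} gives the claim.
\end{proof}

We use Gaussian elimination in the following form.

\begin{lem}\label{lem:Gauss}
  For $m\geq2$, every $g\in SL(m,K)$ is a product of at most $3m-2$
  elements of $U_{e_1^*}\cup\dots\cup U_{e_m^*}$, where
  $e_1,\ldots,e_m$ is the standard basis of $K^m$.
\end{lem}
\begin{proof}
  Left multiplication by an element of $U_{e_j^*}$ adds arbitrarily
  chosen multiples of row $j$ to the other rows. Call this one step.
  Suppose that the first $i-1$ columns of $g$ are those of the identity
  matrix. Steps with $j\geq i$ do not change these columns.

  Let $i<m$. As $g$ is invertible, $g_{ji}\neq0$ for some $j\geq i$.
  After adding row $i$ to row $i+1$ if necessary, we may take $j>i$. A
  step with row $j$ now makes $g_{ii}=1$, and a step with row $i$
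  clears the rest of column $i$. If $i=m$, then $g_{mm}=\det g=1$
  already, and one step suffices. So $g$ is reduced to the identity in
  at most $3(m-1)+1$ steps.
\end{proof}

\section{The construction of a short copy of $SL(2,K)$}\label{sec:SL2}
To a basis $e_1,\ldots,e_n$ of $V$ we attach the subgroup
\[
  L=\left\{\begin{pmatrix}A&0\\0&I_{n-2}\end{pmatrix}
  \,\middle|\,A\in SL(2,K)\right\}\leq G.
\]
In this section we find a basis for which $\ell_X(L)$ is small.

\begin{lem}\label{lem:pair}
  If $1+\rho$ is a transvection with $\delta=\Tr(\nu\rho)\neq0$, then
  $\nu=E_{12}$ and $\rho=\delta E_{21}$ in a suitable basis of $V$.
\end{lem}
\begin{proof}
  Write $\nu=e_1\otimes\phi$ and $\rho=e_2\otimes\psi$, so that
  $\phi(e_1)=\psi(e_2)=0$ and $\phi(e_2)\psi(e_1)=\delta$. Rescaling
  $e_2$ and $\psi$, we may assume that $\phi(e_2)=1$ and
  $\psi(e_1)=\delta$. Any basis of $\ker\phi\cap\ker\psi$ completes
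  $e_1,e_2$ to a basis of $V$, for which $\phi=e_2^*$ and
  $\psi=\delta e_1^*$.
\end{proof}

\begin{thm}\label{thm:SL2}
  There is a basis of $V$ with the following properties.
  \begin{enumerate}
  \item[(a)] If $K=\FF p$, then $\ell_X(L)=O((\log p)^cn^2)$.
  \item[(b)] If $t^K\subseteq X$, then $\ell_X(L)\leq4(2n^2+1)$.
  \end{enumerate}
\end{thm}
\begin{proof}
  In some basis $\nu=E_{12}$, and $\Tr(E_{12}E_{21})=1$. So the linear
  form $\mu\mapsto\Tr(\nu\mu)$ is non-zero on $\slv$, and by
  Lemma~\ref{lem:span} there is a $\rho\in N$ with
  $\delta=\Tr(\nu\rho)\neq0$. Put $s=1+\rho$. In the basis given by
  Lemma~\ref{lem:pair} we have $t=1+E_{12}$ and $s=1+\delta E_{21}$.
  By Lemma~\ref{lem:Gauss} with $m=2$, each element of $L$ is a product
  of at most four elements of $t^K\cup s^K$. If $t^K\subseteq X$, then
  $s^K\subseteq X^{2n^2+1}$, which proves (b).

  If $K=\FF p$, then $t^K=\langle t\rangle$ and
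  $s^K=\langle s\rangle$, so $t$ and $s$ generate $L\simeq SL(2,p)$.
  Helfgott's theorem \cite[Main Theorem]{Helfgott} states that
  $SL(2,p)$ has diameter $O((\log p)^c)$ with respect to every
  generating set, where $c$ and the implied constant are absolute.
  Since $t,s\in X^{2n^2+1}$, part (a) follows.
\end{proof}

\section{Proof of Theorems \ref{thm:main_p} and
  \ref{thm:main_K}}\label{sec:proof}
Fix any basis $e_1,\ldots,e_n$ of $V$, let $L$ be the subgroup attached
to it, and put
\[
  W=\langle e_3,\ldots,e_n\rangle,\qquad
  H=\ker e_1^*=\langle e_2\rangle\oplus W.
\]
For $\mu\in\End(V)$ let $\bar\mu\in\End(W)$ be the lower right
$(n-2)\times(n-2)$ block of its matrix. Let $N'$ be the set of those
matrices $h\mu h^{-1}$ with $h\in L$ and $\mu\in N$ whose first row is
zero, that is, whose image lies in $H$.

\begin{lem}\label{lem:hyperplane}
  The vectors $e_2$, $\mu e_2$ and $\mu\mu'e_2$ with $\mu,\mu'\in N'$
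  span $H$.
\end{lem}
\begin{proof}
  Let $\mu=v\otimes\phi\in N$. There is an $h\in L$ such that the first
  coordinate of $hv$ is zero. Then $h\mu h^{-1}$ belongs to $N'$, and
  it has the same lower right block as $\mu$. Every element of
  $\End(W)$ is the lower right block of a trace zero matrix, so
  Lemma~\ref{lem:span} gives
  \begin{equation}\label{eq:blocks}
    \langle\bar\mu\,|\,\mu\in N'\rangle=\End(W).
  \end{equation}

  In particular, $\Tr(\bar\mu_0)\neq0$ for some $\mu_0\in N'$. As
  $\mu_0$ has trace zero and zero first row, its $(2,2)$ entry is
  non-zero. Hence $\mu_0e_2$ spans the one-dimensional image of
  $\mu_0$. This image is not $\langle e_2\rangle$, because
  $\bar\mu_0\neq0$. Thus $\mu_0e_2=\lambda e_2+w$ with $\lambda\in K$
  and $0\neq w\in W$. For every $\mu\in N'$ we now have
  \[
    \mu\mu_0e_2-\lambda\mu e_2=\mu w\in\bar\mu w+\langle e_2\rangle .
  \]
  By \eqref{eq:blocks} the vectors $\bar\mu w$ span $W$, and the lemma
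  follows.
\end{proof}

\begin{rem}
  If $L$ and all the transvections $1+\mu$ with $\mu\in N$ preserved a
  symplectic form, then every $\bar\mu$ would have trace zero. So the
  choice of $\mu_0$ is what rules out the symplectic group, and it
  replaces the study of non-singular cycles in \cite{Halasi}.
\end{rem}

\begin{lem}\label{lem:U}
  Let $Y=L\cup\{1\pm\mu\,|\,\mu\in N\}$. Then
  $U_{e_1^*}\subseteq Y^{22n}$.
\end{lem}
\begin{proof}
  Write $x(u)=1+u\otimes e_1^*$ for $u\in H$, so that
  $x(u)x(u')=x(u+u')$. If $\mu\in N'$, then $1\pm\mu\in Y^3$, and
  $1+\mu$ fixes $e_1^*$. Hence \eqref{eq:conj} gives
  \[
    (1+\mu)\,x(u)\,(1-\mu)\,x(-u)=x(u+\mu u)\,x(-u)=x(\mu u).
  \]
  We have $x(\lambda e_2)\in L\subseteq Y$ for all $\lambda\in K$.
  Applying the identity once and then once more, we get
  \[
    x(\lambda\mu e_2)\in Y^8,\qquad x(\lambda\mu\mu'e_2)\in Y^{22}
    \qquad(\lambda\in K,\ \mu,\mu'\in N').
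  \]
  By Lemma~\ref{lem:hyperplane}, $H$ therefore has a basis
  $u_1,\ldots,u_{n-1}$ such that $x(\lambda u_i)\in Y^{22}$ for all
  $\lambda$ and $i$. Every element of $U_{e_1^*}$ is a product of
  $n-1$ such factors.
\end{proof}

\begin{cor}\label{cor:main}
  We have $\ell_X(G)\leq72n^2\cdot\max\{2n^2+1,\ell_X(L)\}$.
\end{cor}
\begin{proof}
  Let $k$ be the maximum in the statement, so $Y\subseteq X^k$. The
  orbit $Ge_1^*$ spans $V^*$. By Lemma~\ref{lem:chain} there are
  $g_1,\ldots,g_n\in X^n$ such that the forms $\phi_i=g_ie_1^*$ are a
  basis of $V^*$. By Lemma~\ref{lem:U},
  \[
    U_{\phi_i}=g_iU_{e_1^*}g_i^{-1}\subseteq X^{22nk+2n}
    \subseteq X^{24nk}.
  \]
  Apply Lemma~\ref{lem:Gauss} in the basis of $V$ dual to
  $\phi_1,\ldots,\phi_n$. It writes each element of $G$ as a product of
  at most $3n$ elements of the groups $U_{\phi_i}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main_p} and \ref{thm:main_K}]
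  Use Corollary~\ref{cor:main} with the basis from
  Theorem~\ref{thm:SL2}. If $K=\FF p$, this gives
  $\ell_X(G)=O((\log p)^cn^4)$. If $X$ contains a transvection group,
  we choose $t$ in that group and get $\ell_X(G)=O(n^4)$.
\end{proof}

\section{A generalisation to fields of odd order}\label{sec:q}
Corollary~\ref{cor:main} holds over every field and requires only one
transvection in $X$. It therefore also leads to the linear case of
\cite[Theorem 1.5]{GHS}, with an explicit power of $n$. For this we
quote two results on $SL(2,q)$, where $q=p^f$.
\begin{itemize}
\item If $q\neq9$ is odd and $\FF q=\FF p(\delta)$ with $\delta\neq0$,
  then $1+E_{12}$ and $1+\delta E_{21}$ generate $SL(2,q)$. This is
  Dickson's theorem \cite[Chapter 2, Theorem 8.4]{Gorenstein}, which is
  also used in \cite{GHS}.
\item The group $SL(2,q)$ has diameter $O((\log q)^{c'})$ with respect
  to every generating set, with absolute constants \cite{Dinai}.
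\end{itemize}

\begin{thm}
  Suppose that $K=\FF q$, where $q\neq9$ is odd. If a generating set
  $X$ of $G=SL(V)$ contains a transvection, then
  $\diam(\Cay(G,X))=O((\log q)^{c'+1}n^4)$.
\end{thm}
\begin{proof}
  Let $\sigma$ be the automorphism $x\mapsto x^p$ of $\FF q$, and
  consider the $\FF p$-linear map $\pi=\prod_r(\sigma^{f/r}-1)$, where
  $r$ runs over the prime divisors of $f$. It vanishes on every proper
  subfield of $\FF q$. The automorphisms $\sigma^{f/r}$ have distinct
  prime orders, so $\pi$ expands into a sum of distinct automorphisms
  with coefficients $\pm1$. Distinct automorphisms of a field are
  linearly independent, hence $\pi\neq0$.

  The $G$-orbit of $\nu$ is closed under multiplication by non-zero
  scalars, so it spans $\slv$ even over $\FF p$. By
  Lemma~\ref{lem:chain}, applied over $\FF p$, there is a
  $\rho=g\nu g^{-1}$ with $g\in X^{fn^2}$ such that
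  $\delta=\Tr(\nu\rho)$ satisfies $\pi(\delta)\neq0$. Then
  $\delta\neq0$ and $\FF q=\FF p(\delta)$. In the basis of
  Lemma~\ref{lem:pair}, the two quoted results give
  $L=\langle t,1+\rho\rangle$ and
  $\ell_X(L)=O(fn^2(\log q)^{c'})$. As $f\leq\log_2q$,
  Corollary~\ref{cor:main} completes the proof.
\end{proof}

\end{document}
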